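\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\CBE}{\mathrm{CBE}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\un}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Groups of finite Bakry--\'Emery dimension are virtually abelian}
\author{Claude}
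\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the countable groups that carry a symmetric random walk, of arbitrary range, satisfying the Bakry--\'Emery condition $\BE(0,N)$ for some finite $N$: they are exactly the finitely generated virtually abelian groups. The rank of the group is at most $N$, and the walk necessarily has a finite second moment. On the integers this answers three questions of Spener, Weber and Zacher. We also prove a dual rigidity theorem for quantum Markov semigroups of Herz--Schur multipliers, and deduce that no symmetric pure jump L\'evy generator of infinite activity has finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bakry and \'Emery \cite{BE85}, a lower bound $K$ on the Ricci curvature and an upper bound $N$ on the dimension can be expressed by one inequality for the generator of a Markov semigroup. This condition, written $\BE(K,N)$ or $\mathrm{CD}(K,N)$, has been studied for graphs \cite{LY10,KKRT16}, for non-local operators \cite{Gar19,SWZ19,SWZ20} and for quantum Markov semigroups \cite{JZ15,WZ23}. One of the strongest consequences of its Riemannian model is algebraic. By the theorem of Cheeger and Gromoll \cite{CG71}, the fundamental group of a closed manifold with non-negative Ricci curvature is virtually abelian, and its rank does not exceed the dimension.

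For graphs of bounded degree, the large-scale meaning of non-negative curvature has recently become much clearer. Volume doubling under $\BE(0,N)$ was obtained by M\"unch \cite{Mun19} and by Russ and Pajot \cite{RP25}. Under $\BE(0,\infty)$, Blachar, Pajot and Salez \cite{BPS26} proved polynomial growth for edge-regular graphs, and Guo, Huang and Huang \cite{GHH26} proved volume doubling for all graphs of bounded degree. By Gromov's theorem, a group with such a Cayley graph is virtually nilpotent. For Ollivier's notion of curvature, Brena and Bru\`e \cite{BB26} showed that non-negative curvature singles out the virtually abelian groups among the virtually nilpotent ones.

\smallskip

However, the results on Bakry--\'Emery curvature just mentioned depend on the bound on the degree, and they have no analog under $\BE(0,\infty)$ when jumps of arbitrary length are allowed. Every symmetric random walk on every abelian group satisfies that condition, whether or not the group is finitely generated. For long-range walks one therefore has to understand what a finite dimension means, and this has been open even on $\IZ$. Spener, Weber and Zacher \cite{SWZ19} proved that non-increasing kernels with finite second moment satisfy $\BE(0,N)$ for some $N<\infty$, and that the kernels $\abs{j}^{-1-\beta}$ with $\beta<2$ do not; see also the survey \cite{Zac26}. They left three questions open: whether a finite second moment is necessary, what happens for $\beta=2$, and whether positive curvature is impossible without monotonicity.

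The goal of this article is to settle the problem of finite dimension for all countable groups. We prove that \emph{a countable group carries a symmetric generating random walk satisfying $\BE(0,N)$ for some $N<\infty$ if and only if it is finitely generated and virtually abelian}. Moreover, the rank is at most $N$ and every such walk has a finite second moment (Theorems \ref{thm:rigidity} and \ref{thm:classification}). No assumption is made on the support or the tails of the walk. If a finite second moment is assumed, in particular for Cayley graphs of bounded degree, then $\BE(0,\infty)$ already forces the group to be virtually abelian. The three questions from \cite{SWZ19} are answered as special cases.

The dimension and the curvature play separate roles in the proof. The dimension bound says that the trace of the Gram operator of a cocycle is computed by pairing with one fixed Hilbert--Schmidt operator. This prevents energy from escaping to long jumps. The curvature bound says that harmonic cocycles are parallel, as in \cite{CG71}, and this yields an exact identity for the heat kernel. Together they determine the decay exponent of the return probability. The construction of harmonic cocycles as limits of normalized coboundaries goes back to Mok \cite{Mok95} and Korevaar--Schoen \cite{KS97}; see also Shalom \cite{Sha04}. The use of Hilbert--Schmidt operators to find finite-dimensional parts of cocycles is due to Ozawa \cite{Oza18} and Erschler--Ozawa \cite{EO18}.

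The argument for the dimension has a dual version. Wirth and Zhang \cite{WZ23} introduced the complete condition $\CBE(K,N)$ and showed that a Herz--Schur semigroup on a finite group satisfies $\CBE(0,d)$ if its cocycle has dimension $d$. We prove a converse for arbitrary groups (Theorem \ref{thm:dual}). For $\IR^n$ it extends the theorem of \cite{SWZ20} on the fractional Laplacian, which answered a question of Garofalo \cite{Gar19}, to all symmetric pure jump generators of infinite activity.

\smallskip

The sections are arranged as follows. Section \ref{sec:prelim} fixes the notation and states the results on groups that we use. Section \ref{sec:dimension} draws the consequences of the dimension bound. In Section \ref{sec:curvature} we compute the decay of the return probability and prove the rigidity theorem. In Section \ref{sec:converse} we construct walks of finite dimension on all finitely generated virtually abelian groups. Section \ref{sec:dual} treats Herz--Schur multipliers, and Section \ref{sec:examples} contains examples. In Section \ref{sec:conclusion} we indicate what our results leave open.

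\section{Random walks on groups and cocycles}\label{sec:prelim}

Here we recall the $\Gamma$-calculus of random walks, some facts about cocycles, and the classical theorems on the growth of groups.

\subsection{Random walks and the condition $\BE(K,N)$}

Unless stated otherwise, $G$ is a countable group with unit $e$, and functions on $G$ are real-valued. A \emph{random walk} on $G$ is a probability measure $\nu$ with $\nu(g^{-1})=\nu(g)$ whose support generates $G$. We allow $\nu(e)>0$. The generator is
\[
\L f(x)=\sum_h\nu(h)\bigl(f(x)-f(xh)\bigr),
\]
and the semigroup $P_t=e^{-t\L}$ is given by
\[
P_tf(x)=\sum_g p_t(x^{-1}g)f(g),\qquad p_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\nu^{\ast n}.
\]
For $t>0$ the function $p_t$ is symmetric, strictly positive and positive definite. If $G$ is finitely generated with word length $\abs{\cdot}$, then $\nu$ has \emph{finite second moment} if $\int\abs{g}^2\,d\nu<\infty$. We put
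\begin{align*}
\Gamma(f,f')&=\tfrac12\bigl(f\L f'+f'\L f-\L(ff')\bigr),\\
\Gamma_2(f,f')&=\tfrac12\bigl(\Gamma(f,\L f')+\Gamma(\L f,f')-\L\Gamma(f,f')\bigr),
\end{align*}
and abbreviate $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\Gamma_2(f,f)$.

\begin{definition}
Let $K\in\IR$ and $N\in(0,\infty]$. The random walk $\nu$ satisfies $\BE(K,N)$ if $\Gamma_2(f)\ge K\Gamma(f)+\frac1N(\L f)^2$ for all finitely supported $f$.
\end{definition}

For finite measures $\mu,\mu'$ on $G$ let
\begin{equation}\label{eq:Q}
Q_{\mu,\mu'}(f)=\frac14\sum_{h,k}\mu(h)\mu'(k)\Bigl(f(hk)^2-4f(hk)f(h)+2f(h)^2+2f(h)f(k)\Bigr).
\end{equation}
Write $Q=Q_{\nu,\nu}$, and $Q(f,f')$ for the associated symmetric bilinear form. If $f$ is bounded and $f(e)=0$, expanding the definitions gives
\[
\Gamma_2(f)(e)=Q(f),\qquad \Gamma(f)(e)=\frac12\int f^2\,d\nu,\qquad \L f(e)=-\int f\,d\nu
\]
(compare \cite{LY10}). Let $\F$ be the space of functions in $L_2(\nu+\nu\ast\nu)$ that vanish at $e$. The three expressions on the right are continuous on $\F$, and the finitely supported functions are dense in $\F$. Since $\L$ commutes with left translations and annihilates constants, $\BE(K,N)$ is equivalent to
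\begin{equation}\label{eq:BE}
Q(f)\ge\frac K2\int f^2\,d\nu+\frac1N\Bigl(\int f\,d\nu\Bigr)^2,\qquad f\in\F.
\end{equation}
In particular, it holds for all bounded functions. For $K=0$, inequality \eqref{eq:BE} is unchanged if $\nu$ is multiplied by a positive constant.

\subsection{Cocycles and length functions}

Let $\pi$ be an orthogonal representation of $G$ on a real Hilbert space $H$. A \emph{cocycle} is a map $b\colon G\to H$ with $b(gh)=b(g)+\pi(g)b(h)$. We call $\psi=\norm{b}^2$ a (conditionally negative definite) \emph{length function}. It is symmetric, $\sqrt\psi$ is subadditive, and
\begin{equation}\label{eq:gram}
\langle b(g),b(h)\rangle=\tfrac12\bigl(\psi(g)+\psi(h)-\psi(g^{-1}h)\bigr).
\end{equation}
We use the following standard facts \cite[Chapter 2 and Appendix C]{BHV08}. Sums and pointwise limits of length functions are length functions. If $\varphi$ is real and positive definite, then $\varphi(e)-\varphi$ is a length function. If $\psi$ is a length function, then $e^{-\epsilon\psi}$ is positive definite for $\epsilon>0$. A bounded cocycle has the form $b(g)=\pi(g)\xi-\xi$.

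A cocycle is \emph{harmonic} if $\int\norm{b}^2\,d\nu<\infty$ and $\int b\,d\nu=0$. The next lemma is well known.

\begin{lemma}\label{lem:cocycles}
\begin{enumerate}[(a)]
\item A bounded harmonic cocycle vanishes.
\item If $\pi$ is a finite-dimensional orthogonal representation of a nilpotent group without non-zero invariant vectors, then every cocycle for $\pi$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $b(g)=\pi(g)\xi-\xi$, then $\int\norm{b}^2\,d\nu=-2\langle\int b\,d\nu,\xi\rangle=0$. So $b$ vanishes on a generating set, hence everywhere.

(b) Let $A$ be a non-empty affine subspace of least dimension that is invariant under the action $g\cdot x=\pi(g)x+b(g)$. Suppose that the action on $A$ is non-trivial. Its image in the isometry group of $A$ then has a central element $z\ne1$. The points of $A$ where $\norm{z\cdot x-x}$ is minimal form a non-empty invariant affine subspace, which must be $A$. Thus $z$ is a translation by a non-zero vector. This vector is $\pi$-invariant because $z$ is central, a contradiction. So the action has a fixed point, and $b$ is bounded.
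\end{proof}

\subsection{Growth and return probability}

\begin{theorem}\label{thm:growth}
Let $G$ be generated by a finite symmetric set $T\ni e$.
\begin{enumerate}[(a)]
\item \textup{(Gromov \cite{Gro81}, van den Dries--Wilkie \cite{DW84})} If $G$ is not virtually nilpotent, then for every $D$ there is $c>0$ with $\abs{T^n}\ge cn^D$ for all $n$.
\item \textup{(Bass \cite{Bas72}, Guivarc'h \cite{Gui73})} If $\Lambda$ is a nilpotent subgroup of finite index with lower central series $\Lambda=\Lambda_1\supset\Lambda_2\supset\cdots$, then $\abs{T^n}$ is comparable to $n^D$, where $D=\sum_i i\operatorname{rank}(\Lambda_i/\Lambda_{i+1})$.
\item \textup{(Varopoulos \cite[Chapter VI]{VSC92})} If $\abs{T^n}\ge cn^D$ for all $n$, then every random walk on $G$ satisfies $p_t(e)\le Ct^{-D/2}$ for $t\ge1$.
\end{enumerate}
\end{theorem}

Part (c) needs no moment condition. Indeed, the Dirichlet form of any random walk dominates a multiple of that of the uniform measure on $T$, so it inherits the Nash inequality.

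\section{The dimension bound and second moments}\label{sec:dimension}

This section concerns the term $\frac1N(\L f)^2$. We first observe that on symmetric functions $\Gamma_2$ is a Hilbert--Schmidt norm. We then deduce that under $\BE(0,N)$ every length function is integrable and the group is finitely generated.

\subsection{$\Gamma_2$ on symmetric functions}

For $f\in\F$ with $f(g^{-1})=f(g)$ define
\[
B_f(h,k)=\tfrac12\bigl(f(h)+f(k)-f(h^{-1}k)\bigr).
\]
We identify kernels in $L_2(\nu\otimes\nu)$ with Hilbert--Schmidt operators on $L_2(\nu)$, and write $\norm{\cdot}_2$ for their norm. If $\psi=\norm{b}^2$ is any $\nu$-integrable length function, the same formula gives $B_\psi(h,k)=\langle b(h),b(k)\rangle$ by \eqref{eq:gram}. So $B_\psi$ is a positive operator and
\begin{equation}\label{eq:trace}
\norm{B_\psi}_2\le\operatorname{tr}B_\psi=\int\psi\,d\nu.
\end{equation}

On abelian groups the following formula holds for all functions \cite{SWZ19}. For symmetric functions it holds on every group.

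\begin{lemma}\label{lem:squares}
If $f\in\F$ is symmetric, then $Q(f)=\norm{B_f}_2^2$.
\end{lemma}

\begin{proof}
The substitution $(h,k)\mapsto(k^{-1},h^{-1})$ preserves $\nu\otimes\nu$ and $f(hk)$, and it exchanges $f(h)$ and $f(k)$. Averaging \eqref{eq:Q} with its image under this substitution gives
\[
Q(f)=\frac14\sum_{h,k}\nu(h)\nu(k)\bigl(f(hk)-f(h)-f(k)\bigr)^2.
\]
Now replace $h$ by $h^{-1}$.
\end{proof}

\begin{proposition}\label{prop:S}
Suppose that $\nu$ satisfies $\BE(0,N)$ with $N<\infty$. Then there is $S\in L_2(\nu\otimes\nu)$ with $\norm{S}_2^2\le N$ such that every length function $\psi$ on $G$ is $\nu$-integrable and
\begin{equation}\label{eq:S}
\int\psi\,d\nu=\langle S,B_\psi\rangle.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:BE} and Lemma \ref{lem:squares} we have $\abs{\int f\,d\nu}\le\sqrt N\norm{B_f}_2$ for all symmetric $f\in\F$. So $B_f\mapsto\int f\,d\nu$ is a well-defined linear functional of norm at most $\sqrt N$. The Riesz representation theorem provides $S$ such that \eqref{eq:S} holds for all bounded length functions.

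For a general length function $\psi$ let $\psi_\epsilon=(1-e^{-\epsilon\psi})/\epsilon$. These are bounded length functions, and they increase to $\psi$ as $\epsilon\searrow0$. Put $m_\epsilon=\int\psi_\epsilon\,d\nu$, so that $m_\epsilon\to\int\psi\,d\nu$.

Suppose that $m_\epsilon\to\infty$. The kernels $B_{\psi_\epsilon}/m_\epsilon$ have norm at most $1$ by \eqref{eq:trace}, and they tend to zero pointwise. Hence they tend to zero weakly, which contradicts $\langle S,B_{\psi_\epsilon}/m_\epsilon\rangle=1$. Thus $\psi$ is integrable. The kernels $B_{\psi_\epsilon}$ are then bounded in norm and converge pointwise to $B_\psi$, so they converge weakly, and \eqref{eq:S} follows.
\end{proof}

\subsection{Finite generation}

\begin{corollary}\label{cor:fg}
If $G$ carries a random walk satisfying $\BE(0,N)$ with $N<\infty$, then $G$ is finitely generated.
\end{corollary}

\begin{proof}
Otherwise $G$ is the union of an increasing sequence of proper subgroups $G_n$. Since the support of $\nu$ generates $G$, we have $\nu(G\setminus G_n)>0$. The function $\un_{G\setminus G_n}=1-\un_{G_n}$ is a length function, because $\un_{G_n}$ is positive definite. The sum
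\[
\psi=\sum_n\frac{\un_{G\setminus G_n}}{\nu(G\setminus G_n)}
\]
has finitely many non-zero terms at each point, so it is a length function. It is not integrable, contrary to Proposition \ref{prop:S}.
\end{proof}

\section{Non-negative curvature and the return probability}\label{sec:curvature}

We now bring in the curvature. We show that the coordinates of harmonic cocycles satisfy an exact identity with the heat kernel, use it to compute the decay of $p_t(e)$, and finally identify the group.

\subsection{Harmonic cocycles are parallel}

Let $b$ be a harmonic cocycle, $v\in H$ and $u=\langle b,v\rangle$. Then $u\in\F$, $\int u\,d\nu=0$ and $\sum_k\nu(k)u(hk)=u(h)$. Inserting the last two identities in the polarization of \eqref{eq:Q} gives
\begin{equation}\label{eq:Qu}
Q(u,f)=\frac14\sum_{h,k}\nu(h)\nu(k)\bigl(u(hk)-2u(h)\bigr)f(hk),\qquad f\in\F.
\end{equation}

\begin{lemma}\label{lem:parallel}
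Suppose that $\nu$ satisfies $\BE(0,\infty)$, and let $u$ be as above. Then $Q(u)=0$, and for all $g\in G$ and $t>0$,
\begin{equation}\label{eq:gauss}
u(g)p_t(g)=t\sum_h\nu(h)u(h)p_t(h^{-1}g).
\end{equation}
In particular, if $u$ vanishes on the support of $\nu$, then it vanishes on $G$.
\end{lemma}

\begin{proof}
We may assume that $H$ is separable and $\norm{v}=1$. Complete $v$ to an orthonormal basis, and let $u_i$ be the corresponding coordinates of $b$. Put $m=\int\norm{b}^2\,d\nu$. Since $b$ is harmonic, $\norm{b(hk)}^2$ has mean $2m$ and $\langle b(hk),b(h)\rangle$ has mean $m$ with respect to $\nu\otimes\nu$. By \eqref{eq:Qu} we get $\sum_iQ(u_i)=0$. Every term is non-negative, so $Q(u)=0$. By the Cauchy--Schwarz inequality, $Q(u,f)=0$ for all $f\in\F$.

Take $f=\un_{\{g\}}$ in \eqref{eq:Qu}. As $v$ is arbitrary, we obtain
\begin{equation}\label{eq:bridge}
\sum_{hk=g}\nu(h)\nu(k)\bigl(b(g)-2b(h)\bigr)=0
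\end{equation}
for $g\ne e$. The sum of the left-hand side over all $g$ is zero, so \eqref{eq:bridge} holds for $g=e$ as well.

Let $h_1,\dots,h_n$ be independent with law $\nu$. Put $X_i=h_1\cdots h_i$ and $D_i=\pi(X_{i-1})b(h_i)$, so that $b(X_n)=D_1+\dots+D_n$. We have
\[
D_{i+1}-D_i=\pi(X_{i-1})\bigl(b(h_ih_{i+1})-2b(h_i)\bigr).
\]
By \eqref{eq:bridge}, this has conditional expectation zero given the product $h_ih_{i+1}$ and the remaining $h_j$. These variables determine $X_n$. So the expectation of $D_i\un_{\{X_n=g\}}$ does not depend on $i$, and therefore
\[
b(g)\nu^{\ast n}(g)=n\sum_h\nu(h)b(h)\nu^{\ast(n-1)}(h^{-1}g).
\]
Multiplying by $e^{-t}t^n/n!$ and summing over $n$ yields \eqref{eq:gauss}. The last assertion follows because $p_t>0$.
\end{proof}

\subsection{The return probability}

Let $\mu$ be the spectral measure of $\L$ on $\ell_2(G)$ at the vector $\un_{\{e\}}$. Then
\[
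(\L^jp_t)(e)=\int\lambda^je^{-t\lambda}\,d\mu(\lambda),\qquad j\ge0.
\]
We need one consequence of the usual reverse Poincar\'e inequality; compare \cite{Hua19}.

\begin{lemma}\label{lem:amenable}
If $G$ is infinite and $\nu$ satisfies $\BE(0,\infty)$, then as $t\to\infty$,
\[
\frac{(\L p_t)(e)}{p_t(e)}\to0,\qquad\frac{(\L^2p_t)(e)}{(\L p_t)(e)}\to0.
\]
\end{lemma}

\begin{proof}
For bounded $f$, the function $s\mapsto P_s\Gamma(P_{t-s}f)$ has derivative $2P_s\Gamma_2(P_{t-s}f)\ge0$. Hence
\[
\norm{f}_\infty^2\ge P_t(f^2)-(P_tf)^2=2\int_0^tP_s\Gamma(P_{t-s}f)\,ds\ge2t\,\Gamma(P_tf).
\]
Evaluating at $e$ and taking the supremum over $\norm{f}_\infty\le1$, we get
\[
\sum_g\abs{p_t(h^{-1}g)-p_t(g)}\le(t\nu(h))^{-1/2}
\]
whenever $\nu(h)>0$. Since $p_t$ is symmetric, the same bound holds for right translates. So the unit vectors $\sqrt{p_t}\in\ell_2(G)$ are asymptotically invariant under each element of the support of $\nu$. By dominated convergence $\langle\sqrt{p_t},\L\sqrt{p_t}\rangle\to0$, and $0$ lies in the spectrum of $\L$.

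This spectrum is the support of $\mu$, because $\L$ commutes with the left translations and $\un_{\{e\}}$ is cyclic for them. Since $G$ is infinite, $0$ is not an eigenvalue. Thus $\mu((0,\epsilon))>0$ for every $\epsilon>0$. After normalization, both $e^{-t\lambda}\,d\mu$ and $\lambda e^{-t\lambda}\,d\mu$ therefore concentrate at $0$ as $t\to\infty$, which proves the claim.
\end{proof}

Let $\H\subset L_2(\nu)$ be the set of all coordinates $\langle b,v\rangle$ of all harmonic cocycles of $G$. Taking direct sums of cocycles shows that $\H$ is a linear subspace.

\begin{proposition}\label{prop:return}
Let $G$ be infinite, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\nu$ satisfies $\BE(0,N)$ with $N<\infty$;
\item $G$ is finitely generated, and $\nu$ has finite second moment and satisfies $\BE(0,\infty)$.
\end{enumerate}
Then $d=\dim\H$ is finite and non-zero, there is a harmonic cocycle whose values span a space of dimension $d$, and
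\[
p_t(e)=t^{-d/2+o(1)}\qquad\text{as }t\to\infty.
\]
In case \textup{(i)} we have $d\le N$.
\end{proposition}

\begin{proof}
Put $m_t=(\L p_t)(e)>0$ and
\[
\psi_t=\frac{p_t(e)-p_t}{m_t},\qquad\alpha(t)=\frac{t\,m_t}{p_t(e)}=-t\frac{d}{dt}\log p_t(e).
\]
Then $\psi_t=\norm{b_t}^2$ is a length function with $\int\psi_t\,d\nu=1$, and
\begin{equation}\label{eq:Bt}
B_{\psi_t}(k,h)=\frac{p_t(h^{-1}k)-p_t(h^{-1})-p_t(k)+p_t(e)}{2m_t}.
\end{equation}
We will show that $\alpha(t)\to d/2$.

\emph{Step 1: a harmonic limit.} We have $\psi_t(h)\le1/\nu(h)$ on the support of $\nu$. By subadditivity of $\sqrt{\psi_t}$, the family $(\psi_t)$ is pointwise bounded on $G$. So every sequence of times tending to infinity has a subsequence along which $\psi_t$ converges pointwise to a length function $\psi=\norm{b}^2$. In Steps 1 to 3 all limits are taken along this subsequence.

Fatou's lemma gives $\int\psi\,d\nu\le1$. By \eqref{eq:Bt} and Lemma \ref{lem:amenable},
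\[
\Bigl\lVert\int b_t\,d\nu\Bigr\rVert^2=\frac{(\L^2p_t)(e)}{2m_t}\to0.
\]
For a finite set $E\subset G$, it follows from \eqref{eq:gram} and the Cauchy--Schwarz inequality that
\[
\Bigl\lVert\int_Eb\,d\nu\Bigr\rVert=\lim\Bigl\lVert\int_Eb_t\,d\nu\Bigr\rVert=\lim\Bigl\lVert\int_{G\setminus E}b_t\,d\nu\Bigr\rVert\le\nu(G\setminus E)^{1/2}.
\]
Thus $b$ is harmonic. Moreover, $B_{\psi_t}\to B_\psi$ weakly in $L_2(\nu\otimes\nu)$, since these kernels have norm at most $1$ and converge pointwise.

\emph{Step 2: no loss of mass.} We claim that
\begin{equation}\label{eq:mass}
\operatorname{tr}B_\psi=\int\psi\,d\nu=1.
\end{equation}
In case (i), Proposition \ref{prop:S} gives
\[
\int\psi\,d\nu=\langle S,B_\psi\rangle=\lim\langle S,B_{\psi_t}\rangle=\lim\int\psi_t\,d\nu=1.
\]
In case (ii), subadditivity gives $\psi_t(g)\le C\abs{g}^2$ uniformly in $t$, and dominated convergence applies.

\emph{Step 3: identification of the limit.} Let $u\in\H$. We insert \eqref{eq:gauss}, for $g=k$ and for $g=e$, into \eqref{eq:Bt}. Using $\int u\,d\nu=0$ and $u(e)=0$, we obtain
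\begin{equation}\label{eq:eigen}
(B_{\psi_t}u)(k)=\frac{p_t(k)u(k)}{2t\,m_t}=\frac1{2\alpha(t)}\,\frac{p_t(k)}{p_t(e)}\,u(k).
\end{equation}
We have $0<p_t\le p_t(e)$ and, by Lemma \ref{lem:amenable},
\[
\nu(k)\Bigl(1-\frac{p_t(k)}{p_t(e)}\Bigr)\le\frac{m_t}{p_t(e)}\to0.
\]
Hence $p_tu/p_t(e)\to u$ in $L_2(\nu)$.

The range of $B_\psi$ consists of coordinates of $b$, so it lies in $\H$. In particular $\H\ne\{0\}$, by \eqref{eq:mass}. Passing to the weak limit in \eqref{eq:eigen}, we see that $1/(2\alpha(t))$ converges to a finite number $\kappa$, and that $B_\psi u=\kappa u$ for all $u\in\H$. Since $B_\psi$ is self-adjoint with range in $\H$, it is $\kappa$ times the orthogonal projection onto the closure of $\H$. Now \eqref{eq:mass} shows that $d<\infty$ and $\kappa=1/d$.

\emph{Step 4: conclusion.} The value of $\kappa$ does not depend on the subsequence, so $\alpha(t)\to d/2$ as $t\to\infty$. Integrating $\alpha(t)/t$ gives the asymptotics of $p_t(e)$.

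Let $V$ be the closed span of $b(G)$. The map $V\to\H$, $v\mapsto\langle b,v\rangle$, is injective by Lemma \ref{lem:parallel}. It is surjective because its image contains the range of $B_\psi$. So $\dim V=d$. Finally, in case (i),
\[
1=\langle S,B_\psi\rangle\le\sqrt N\,\norm{B_\psi}_2=\sqrt{N/d}.\qedhere
\]
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigidity}
Let $\nu$ be a random walk on a countable group $G$.
\begin{enumerate}[(a)]
\item If $\nu$ satisfies $\BE(0,N)$ with $N<\infty$, then $G$ has a subgroup of finite index isomorphic to $\IZ^d$ with $d\le N$, and $\nu$ has finite second moment.
\item If $G$ is finitely generated, and $\nu$ has finite second moment and satisfies $\BE(0,\infty)$, then $G$ is virtually abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $G$ is infinite. It is finitely generated in both cases, by Corollary \ref{cor:fg}. Let $d$ and $b$ be as in Proposition \ref{prop:return}, and let $V$ be the span of $b(G)$, which is $\pi$-invariant and has dimension $d$.

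By parts (a) and (c) of Theorem \ref{thm:growth}, the group $G$ is virtually nilpotent. Choose a normal torsion-free nilpotent subgroup $\Lambda$ of finite index. Parts (b) and (c) give
\begin{equation}\label{eq:bass}
\sum_ii\operatorname{rank}(\Lambda_i/\Lambda_{i+1})\le d.
\end{equation}

Let $W$ be the orthogonal complement in $V$ of the $\Lambda$-invariant vectors. It is $G$-invariant because $\Lambda$ is normal. The component of $b$ in $W$ is a harmonic cocycle. It is bounded on $\Lambda$ by Lemma \ref{lem:cocycles}(b), hence bounded on $G$, and so it vanishes by Lemma \ref{lem:cocycles}(a). Thus $W=\{0\}$. In other words, $\Lambda$ acts trivially on $V$, and $b|_\Lambda$ is a homomorphism.

It follows that $b(gzg^{-1})=\pi(g)b(z)$ for $z\in\Lambda$, so the span of $b(\Lambda)$ is $G$-invariant. The component of $b$ orthogonal to this span is again bounded and harmonic, and it vanishes. Therefore $b(\Lambda)$ spans $V$, and $\operatorname{rank}(\Lambda_1/\Lambda_2)\ge d$.

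By \eqref{eq:bass}, this rank equals $d$ and all other quotients $\Lambda_i/\Lambda_{i+1}$ are finite. So $\Lambda_2$ is finite, and hence trivial. We conclude that $\Lambda\cong\IZ^d$ and that $b$ maps $\Lambda$ isomorphically onto a lattice in $V$. Consequently $\abs{g}\le C(1+\norm{b(g)})$ on $G$. Since $\norm{b}^2$ is $\nu$-integrable, $\nu$ has finite second moment.
\end{proof}

\begin{remark}
Part (b) applies to every finitely supported $\nu$. For Cayley graphs of bounded degree it improves the conclusion that follows from \cite{GHH26} from virtually nilpotent to virtually abelian.
\end{remark}

\section{Random walks on virtually abelian groups}\label{sec:converse}

In this section we prove the converse of Theorem \ref{thm:rigidity}. The difficulty is that \eqref{eq:bridge} has to hold exactly, although the orbits of a crystallographic group need not be lattices. We achieve this with a band-limited kernel, and then add a central walk with heavier tails that controls all other functions.

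\begin{theorem}\label{thm:classification}
For a countable group $G$ the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ carries a random walk satisfying $\BE(0,N)$ for some $N<\infty$;
\item $G$ is finitely generated and virtually abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\implies$(b) is Theorem \ref{thm:rigidity}. To prove (b)$\implies$(a), we first note a simple computation. Suppose that $h$ and $k$ are independent and uniformly distributed on a finite group. Then so are $h$ and $hk$, and for the uniform measure $\mu$ formula \eqref{eq:Q} gives
\begin{equation}\label{eq:uniform}
Q_{\mu,\mu}(f)=\frac34\int f^2\,d\mu-\frac12\Bigl(\int f\,d\mu\Bigr)^2\ge\frac14\int f^2\,d\mu.
\end{equation}
So finite groups satisfy $\BE(0,4)$, and we may assume that $G$ has a normal subgroup $\Lambda\cong\IZ^d$ of finite index $m$ with $d\ge1$.

\emph{Step 1: the cocycle.} Regard $\Lambda$ as a lattice in $\IR^d$. Conjugation extends to a representation $\pi$ of $G$ on $\IR^d$ that is trivial on $\Lambda$, and we choose an invariant inner product. Let $h_1=e,h_2,\dots,h_m$ be coset representatives. Write $gh_j=z_j(g)h_{j'}$ with $z_j(g)\in\Lambda$, and put $b(g)=\frac1m\sum_jz_j(g)$. Then $b$ is a cocycle, and $b(zg)=z+b(g)$ for $z\in\Lambda$ and $g\in G$.

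\emph{Step 2: the two measures.} Let $p=2d+3$, and define
\[
\nu_0(z)=(1+\norm{z})^{-p}\quad\text{for }z\in\Lambda,\qquad\nu_0=0\quad\text{outside }\Lambda.
\]
This measure is finite, symmetric and invariant under conjugation.

Let $\rho$ be the length of a shortest non-zero vector of the dual lattice. Choose a strictly positive radial Schwartz function $v$ on $\IR^d$ whose Fourier transform is supported in the ball of radius $\rho/3$. For example, one can take $v=w^2\ast w^2$, where $w\ne0$ is a real radial Schwartz function with Fourier transform supported in the ball of radius $\rho/6$. Put $\nu_1(g)=v(b(g))$, with $v$ normalized so that $\nu_1$ is a probability measure. Then $\nu_1$ is a random walk with finite moments of all orders.

If $F$ is a Schwartz function with Fourier transform supported in the ball of radius $2\rho/3$, the Poisson summation formula shows that the sum of $F\circ b$ over each coset of $\Lambda$ is the same fixed multiple of $\int F$. We apply this to
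\[
F(x)=v(x),\qquad F(x)=xv(x),\qquad F(x)=(y-2x)v(x)v(y-x),
\]
with $y=b(g)$. The last two have integral zero, and $\nu_1(h^{-1}g)=v(b(g)-b(h))$. It follows that $\nu_1$ gives mass $1/m$ to each coset, that $b$ is $\nu_1$-harmonic, and that \eqref{eq:bridge} holds for $\nu_1$. Write $Q_1=Q_{\nu_1,\nu_1}$. By \eqref{eq:Qu},
\begin{equation}\label{eq:null}
Q_1(u,f)=0
\end{equation}
for every coordinate $u$ of $b$ and every $f$ of polynomial growth with $f(e)=0$.

We will show that $\nu=\nu_0+\epsilon\nu_1$ satisfies \eqref{eq:BE} with $K=0$ and some $N<\infty$ when $\epsilon$ is small. This suffices, since $\nu$ can then be normalized.

\emph{Step 3: the mixed terms.} Let $f$ be finitely supported with $f(e)=0$. For $z\in\Lambda$ and $h\in G$ put $\delta(z,h)=f(zh)-f(z)-f(h)$. In $Q_{\nu_1,\nu_0}$ substitute $k=h^{-1}zh$, which preserves $\nu_0$. In $Q_{\nu_0,\nu_0}$ use that $\Lambda$ is abelian. Then \eqref{eq:Q} gives
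\begin{align*}
Q_{\nu_0,\nu_0}(f)&=\frac14\sum_{z,h}\nu_0(z)\nu_0(h)\delta(z,h)^2,\\
Q_{\nu_0,\nu_1}(f)+Q_{\nu_1,\nu_0}(f)&=\frac12\sum_{z,h}\nu_0(z)\nu_1(h)\delta(z,h)^2.
\end{align*}
Hence, for $\epsilon\le\frac12$,
\begin{equation}\label{eq:split}
Q_{\nu,\nu}(f)\ge\frac\epsilon2R+\epsilon^2Q_1(f),\qquad R=\sum_{z,h}\nu_0(z)\bigl(\nu_0(h)+\nu_1(h)\bigr)\delta(z,h)^2.
\end{equation}

\emph{Step 4: decomposition of $f$.} Below, $C$ denotes constants that do not depend on $f$ or $\epsilon$. Let $z_1,\dots,z_d$ be a basis of $\Lambda$. Write $f=u+c+r$, where $u$ is the coordinate of $b$ with $u(z_i)=f(z_i)$ for all $i$, and $c$ is the function that equals $f(h_j)-u(h_j)$ on the coset $\Lambda h_j$. Then $c$ vanishes on $\Lambda$, and $r$ vanishes at every $z_i$ and every $h_j$. The functions $u$ and $c$ do not contribute to $\delta$. So for $z\in\Lambda$,
\[
r(z_iz)-r(z)=\delta(z_i,z),\qquad r(zh_j)-r(z)=\delta(z,h_j).
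\]
By the definition of $R$, both right-hand sides are bounded in absolute value by $C(1+\norm{z})^{p/2}\sqrt R$. Summing along a shortest lattice path from $e$ to $z$ yields
\begin{equation}\label{eq:r}
\abs{r(g)}\le C(1+\norm{b(g)})^{1+p/2}\sqrt R,\qquad g\in G.
\end{equation}

Put $\norm{c}^2=\int c^2\,d\nu_1$. The image of $\nu_1$ in $G/\Lambda$ is uniform, so $Q_1(c)\ge\frac14\norm{c}^2$ by \eqref{eq:uniform}. The form $Q_1$ is bounded on $L_2(\nu_1+\nu_1\ast\nu_1)$, and by \eqref{eq:r} the norm of $r$ in this space is at most $C\sqrt R$. Using \eqref{eq:null}, we obtain
\[
Q_1(f)=Q_1(c+r)\ge\tfrac14\norm{c}^2-C\norm{c}\sqrt R-CR\ge\tfrac18\norm{c}^2-CR.
\]
If $\epsilon$ is small enough, \eqref{eq:split} therefore gives
\[
Q_{\nu,\nu}(f)\ge\frac\epsilon4R+\frac{\epsilon^2}8\norm{c}^2.
\]
On the other hand, $\int u\,d\nu=0$ and $\int c\,d\nu_0=0$. Since $1-p/2<-d$, the bound \eqref{eq:r} is $\nu$-integrable. Hence
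\[
\Bigl\lvert\int f\,d\nu\Bigr\rvert\le\epsilon\norm{c}+C\sqrt R.
\]
The last two estimates prove \eqref{eq:BE}.
\end{proof}

\section{Complete $\BE(K,N)$ for Herz--Schur multipliers}\label{sec:dual}

We turn to the dual setting, in which the group labels the eigenvectors of the generator instead of the states. Now the generator may be unbounded, and a rigidity theorem holds for every value of $K$.

In this section $G$ is an arbitrary discrete group and $\psi=\norm{b}^2$ is a length function with cocycle $b\colon G\to H$. The formula $\L\lambda_g=\psi(g)\lambda_g$, where $\lambda$ is the left regular representation, defines the generator of a quantum Markov semigroup on the group von Neumann algebra. On $\IC[G]$, the sesquilinear forms $\Gamma$ and $\Gamma_2$ are given by
\[
\Gamma(\lambda_g,\lambda_h)=\langle b(g),b(h)\rangle\lambda_{g^{-1}h},\qquad\Gamma_2(\lambda_g,\lambda_h)=\langle b(g),b(h)\rangle^2\lambda_{g^{-1}h};
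\]
see \cite{JZ15}, and \cite{Fon26} for the fractional Laplacian on the torus. Following \cite{WZ23}, we say that $\psi$ satisfies $\CBE(K,N)$ if
\[
[\Gamma_2(x_j,x_k)]_{j,k}\ge K[\Gamma(x_j,x_k)]_{j,k}+\frac1N[(\L x_j)^\ast\L x_k]_{j,k}
\]
for all $x_1,\dots,x_n\in\IC[G]$. By sesquilinearity it is enough to take $x_j=\lambda_{g_j}$. Conjugating by the diagonal unitary with entries $\lambda_{g_j}$ then shows that $\CBE(K,N)$ is equivalent to
\begin{equation}\label{eq:CBE}
\Bigl\lVert\sum_jc_j\,b(g_j)\otimes b(g_j)\Bigr\rVert^2\ge K\Bigl\lVert\sum_jc_jb(g_j)\Bigr\rVert^2+\frac1N\Bigl(\sum_jc_j\psi(g_j)\Bigr)^2
\end{equation}
for all $g_j\in G$ and $c_j\in\IR$. We call $\psi$ \emph{proper} if its sublevel sets are finite.

\begin{theorem}\label{thm:dual}
Let $K\in\IR$ and $N<\infty$, and suppose that $\psi$ satisfies $\CBE(K,N)$. Then there are a $\pi$-invariant subspace $H_0\subset H$ with $\dim H_0\le N$ and a constant $C$ such that
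\begin{equation}\label{eq:elliptic}
\psi(g)\le C\bigl(1+\norm{P_0b(g)}^2\bigr),\qquad g\in G,
\end{equation}
where $P_0$ is the orthogonal projection onto $H_0$. If $\psi$ is proper, then $G$ has a subgroup of finite index isomorphic to $\IZ^d$ with $d\le N$.
\end{theorem}

\begin{proof}
We may assume that $K\le0$ and that $\psi$ is unbounded, the bounded case being trivial. By \eqref{eq:CBE}, the assignment
\[
\bigl(b(g)\otimes b(g),\,\abs{K}^{1/2}b(g)\bigr)\mapsto\psi(g)
\]
extends to a linear functional of norm at most $\sqrt N$. Hence there are $v\in H$ and a symmetric Hilbert--Schmidt operator $S$ on $H$ with $\norm{S}_2^2\le N$ such that
\[
\psi(g)=\langle Sb(g),b(g)\rangle+\langle v,b(g)\rangle.
\]
Let $\Omega$ be the set of weak limits of sequences $b(g_n)/\norm{b(g_n)}$ with $\psi(g_n)\to\infty$. Since $S$ is compact,
\begin{equation}\label{eq:omega}
\langle S\xi,\xi\rangle=1\qquad\text{for all }\xi\in\Omega.
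\end{equation}
The identity $b(hg_n)=b(h)+\pi(h)b(g_n)$ shows that $\Omega$ is $\pi$-invariant. So the symmetric Hilbert--Schmidt operators satisfying \eqref{eq:omega} form a non-empty closed convex set that is invariant under conjugation by $\pi$. Its element of least norm commutes with $\pi$, and we replace $S$ by this element.

Let $H_0$ be spanned by the eigenvectors of $S$ with eigenvalue at least $1$. It is invariant, and $\dim H_0\le\norm{S}_2^2\le N$. By compactness there is $\theta\in[0,1)$ with $S\le\theta$ on $H_0^\perp$. In view of \eqref{eq:omega}, no element of $\Omega$ lies in $H_0^\perp$.

If \eqref{eq:elliptic} failed, we could find $g_n$ with $\psi(g_n)>n(1+\norm{P_0b(g_n)}^2)$. A weak limit point of $b(g_n)/\norm{b(g_n)}$ would then belong to $\Omega\cap H_0^\perp$. This proves \eqref{eq:elliptic}.

If $\psi$ is proper, then by \eqref{eq:elliptic} the cocycle $P_0b$ defines an isometric action of $G$ on $H_0$ with finite kernel and discrete image. A discrete group of isometries of $H_0$ has a subgroup of finite index isomorphic to $\IZ^d$ with $d\le\dim H_0$ \cite[Section 5.4]{Rat06}. The same is then true for its extension $G$ by a finite group.
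\end{proof}

\begin{remark}
The bound $d\le N$ is sharp. If $G$ is virtually $\IZ^d$, the cocycle from the proof of Theorem \ref{thm:classification} is proper and has dimension $d$. It satisfies \eqref{eq:CBE} with $K=0$ and $N=d$, because $(\operatorname{tr}T)^2\le d\norm{T}_2^2$ for $d\times d$ matrices. For finite groups this example appears in \cite{WZ23}.
\end{remark}

\section{Examples}\label{sec:examples}

We now apply the results above to the operators from \cite{SWZ19,SWZ20}, and check that the hypotheses of Theorem \ref{thm:rigidity} are needed.

\subsection{Non-local operators on the integers}

Let $k$ be a non-zero symmetric summable kernel on $\IZ$ that satisfies $\BE(0,N)$ with $N<\infty$. The support of $k$ generates a subgroup isomorphic to $\IZ$, on which $j\mapsto j^2$ is a length function. Proposition \ref{prop:S} gives
\[
\sum_jk(j)j^2<\infty.
\]
In particular, the critical kernel $k(j)=\abs{j}^{-3}$ does not satisfy $\BE(0,N)$ for any finite $N$. Combined with \cite[Theorem 4.1]{SWZ19}, this shows that a kernel that is non-increasing on the positive integers has finite dimension if and only if it has finite second moment.

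\subsection{Positive curvature}

Suppose that a random walk on $G$ satisfies $\BE(K,\infty)$ with $K>0$. By \eqref{eq:BE} and Jensen's inequality it satisfies $\BE(0,2/K)$, as noted in \cite{SWZ19}. If $G$ were infinite, Proposition \ref{prop:return} would provide $u\in\H$ with $\int u^2\,d\nu>0$. But $Q(u)=0$ by Lemma \ref{lem:parallel}, which contradicts \eqref{eq:BE}. So $G$ is finite. In particular, no non-zero kernel on $\IZ$ has positive curvature.

\subsection{L\'evy generators}

Let $\L$ be the generator of a symmetric L\'evy process on $\IR^n$, with symbol
\[
\psi(\xi)=\langle A\xi,\xi\rangle+\int\bigl(1-\cos\langle\xi,y\rangle\bigr)\,J(dy).
\]
Here $A\ge0$ and $J$ is a symmetric L\'evy measure. Suppose that $\BE(K,N)$ holds on $C_c^\infty(\IR^n)$ for some $K\in\IR$ and $N<\infty$. Multiplying by cut-off functions and using dominated convergence, we see that it also holds for trigonometric polynomials. Evaluating at the origin gives \eqref{eq:CBE} for the cocycle
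\[
b(\xi)=A^{1/2}\xi\oplus2^{-1/2}\bigl(e^{i\langle\xi,\cdot\rangle}-1\bigr)\in\IR^n\oplus L_2(J;\IC).
\]
The invariant vectors of the underlying representation form the first summand. Split $H_0$ from Theorem \ref{thm:dual} into its invariant vectors and their orthogonal complement. The component of $b$ in the latter is bounded, by Lemma \ref{lem:cocycles}(b). Therefore
\[
\psi(\xi)\le C\bigl(1+\langle A\xi,\xi\rangle\bigr).
\]
If $A=0$, then $\psi$ is bounded, which means that $J$ is finite. Thus a symmetric pure jump generator of infinite activity fails $\BE(K,N)$ for all $K\in\IR$ and $N<\infty$.

\subsection{The hypotheses of the rigidity theorem}

The sign of the curvature cannot be relaxed. Rearranging \eqref{eq:Q} gives
\[
Q(f)=\frac14\sum_{h,k}\nu(h)\nu(k)\bigl(f(hk)-2f(h)\bigr)^2-\frac12\int f^2\,d\nu+\frac12\Bigl(\int f\,d\nu\Bigr)^2.
\]
So every random walk on every group satisfies $\BE(-1,2)$; compare \cite{LY10}.

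The dimension bound cannot be dropped either, since every random walk on $\mathbb{Q}$ satisfies $\BE(0,\infty)$. Finally, the simple random walk on $\IZ^d$ satisfies $\BE(0,2d)$, so the estimate of the rank in Theorem \ref{thm:rigidity} is sharp up to a factor of at most $2$.

\section{Finite range and dimension bounds without completeness}\label{sec:conclusion}

Theorem \ref{thm:classification} classifies the groups, but not the measures. A finite second moment is not sufficient for $\BE(0,N)$ even on $\IZ$, as the kernels with sparse support in \cite{SWZ19} show. Moreover, the walks constructed in Section \ref{sec:converse} have infinite range. We have not determined which virtually abelian groups carry a finitely supported walk of non-negative curvature. Identity \eqref{eq:bridge} is a necessary condition for such a walk.

Theorem \ref{thm:dual} assumes the complete condition. If $G$ is amenable, the scalar condition $\Gamma_2(x)\ge K\Gamma(x)+\frac1N\abs{\L x}^2$ is enough. Indeed, the trivial representation is then continuous on the reduced $C^\ast$-algebra, and applying it to this inequality gives \eqref{eq:CBE}. We do not know whether a non-amenable group can have a proper length function that satisfies the scalar condition with $N<\infty$.

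\end{document}
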